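# Critical percolation on spatial scale-free networks: Infinitely many universality classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bond percolation on spatial random graphs with degree exponent $\tau\in(2,3)$, including the soft Boolean model and the age-dependent random connection model. If long edges are frequent enough, these graphs are robust, and the phase transition takes place at a retention probability that vanishes with the network size. We locate the critical window throughout the robust regime, and determine the size of the largest component and the percolation probability up to constant factors. The critical exponents depend on the geometry. For the age-dependent model with $\tau<5/2$, they pass through infinitely many phases, indexed by the length of the paths that join hubs most efficiently. A sandwich coupling gives the same exponents for the spatial preferential attachment network of Jacob and Mörters. We also show that the weighted models remain robust on the boundary of the robust regime, where the transition has infinite order.

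## 1 Introduction

A network is called *robust* if it keeps a giant component when each edge is retained with an arbitrarily small fixed probability $p$. Two questions describe the phase transition of a robust network. How fast must $p$ decay with the network size $n$ to separate the hubs from each other? And how does the density of the giant component vanish as $p\to0$?

Without geometry, these questions are well understood. Cohen, ben-Avraham and Havlin [3] predicted the exponents for power-law degrees with $\tau\in(2,3)$. Dhara, van der Hofstad and van Leeuwaarden [4] proved that the configuration model has its critical window at $p\asymp n^{-(3-\tau)/(\tau-1)}$, followed by a giant of order $np^{1/(3-\tau)}$. Bhamidi, Dhara and van der Hofstad [2] treated rank-one graphs without multiple edges, and Mörters and Schätze [12] recently treated graphs of preferential attachment type. All these models are locally tree-like.

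Spatial models combine power-law degrees with clustering. They have a second parameter $\delta>1$, which governs the decay of the connection probability with distance. Jacob and Mörters [9] showed that spatial preferential attachment networks are robust when $\tau<2+1/\delta$. For the soft Boolean and age-dependent models, Gracar, Lüchtrath and Mörters [7] proved robustness when $\tau<2+1/\delta$ and non-robustness when $\tau>2+1/\delta$. The same boundary governs graph distances [6]. To our knowledge, both questions above have remained open for these models, as has robustness at $\tau=2+1/\delta$. Our contributions are as follows.

**Critical window.** We prove that the hubs become connected in the window $p=\lambda n^{-\eta}$, $\lambda\in(0,\infty)$, for an explicit $\eta$. The known proofs of robustness join two hubs through a common neighbor. This can give the wrong exponent: depending on the parameters, the best path may have any number of edges.

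**Near-critical behavior.** The largest component has order $pn^{1/(\tau-1)}+np^\beta$ below, inside and above the window, for an explicit $\beta$. In infinite volume, the percolation probability has order $p^\beta$. At $\tau=2+1/\delta$ it is positive for every $p>0$, and we determine the order of its logarithm.

**Methods.** We start from the key idea of [4]: with infinite-variance degrees, criticality is the moment at which the hubs become connected, and deleting the hubs leaves a graph that path counting can control. In space, ordinary path counting is dominated by rare pairs of nearby hubs. We therefore work with connection probabilities, truncated at one, and derive a nonlinear integral inequality for them. We solve it with Mellin transforms and match the solution by a recursive construction. Finally, in the spirit of the sandwich in [4], we place the preferential attachment graph between two graphs with conditionally independent edges.

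**Remark 1** (Earlier ideas). Splitting a path at its heaviest vertices and applying the BK inequality is the skeleton method of [7]. Two-step connections between hubs, and the use of vertex colors to separate degree growth from connectivity, appear in [9]. The new ingredients are the inequality of Lemma 6, its solution, and the constructions of Lemmas 9 and 11.

**Organization of the paper.** Section 2 states and discusses the results. Section 3 analyzes the graph without its hubs. Sections 4 and 5 treat the critical window and the near-critical behavior, and Section 6 treats preferential attachment.

## 2 Main results

### 2.1 Spatial scale-free graphs

#### 2.1.1 Model description

Fix $d\ge1$, $\tau\in(2,3)$, $\delta\in(1,\infty)$ and $\sigma\in[0,\tau-2]$. Put $a=\tau-1$ and $\alpha=1/a$. Let $\mathbb T_n$ be the $d$-dimensional torus of volume $n$, and let $\mathbb T_\infty=\mathbb R^d$.

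The vertices form a unit-intensity Poisson process on $\mathbb T_n$. Each vertex $x$ has an independent weight $w_x\ge1$ with density $aw^{-a-1}$. The *volume distance* is $r(x,y)=\|x-y\|_\infty^d$. Given the weighted vertices, pairs are joined independently, with probability

$$
\varphi(x,y)\asymp f\Big(\frac{r(x,y)}{w_xw_y^\sigma}\Big)\quad\text{for }w_x\ge w_y,\qquad\text{where } f(s)=\min\{1,s^{-\delta}\}. \tag{2.1}
$$

The degrees follow a power law with exponent $\tau$. The case $\sigma=0$ is the soft Boolean model, and $\sigma=\tau-2$ is the age-dependent random connection model [5]. The parametrization follows [10].

Let $G_n(p)$ be the graph obtained by retaining each edge independently with probability $p$. Retained edges are called *open*. For finite $n$, let $\mathscr C_{(1)}(p)$ be the largest component. Let $\theta(p)$ be the probability that a vertex added at the origin, with a random weight, lies in an infinite component of $G_\infty(p)$.

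#### 2.1.2 Notation and the critical exponents

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants never depend on $p$, $n$, vertex weights or weight cutoffs. We write $X_n=\Theta_{\mathbb P}(y_n)$ if $X_n/y_n$ and $y_n/X_n$ are both tight.

Set

$$\xi=1-\delta(\tau-2).$$

The robust regime of [7] is $\xi>0$, and we assume $\xi\ge0$ throughout. Define

$$
b_0=0,\qquad b_1=2,\qquad b_{k+1}=ab_k-\sigma b_{k-1}+1\quad(k\ge1), \tag{2.2}
$$

$$
\kappa_k=b_{k+1}-\sigma\delta b_k,\qquad \kappa=\min_{k\ge0}\kappa_k. \tag{2.3}
$$

There is one *exceptional case*, namely $\xi=0$ and $\sigma=\tau-2$, in which we instead set $\kappa=1$. In all other cases $\sigma\delta<1$. By induction $b_{k+1}\ge b_k+1$, so $\kappa_k\ge1+(1-\sigma\delta)b_k$. Hence the minimum is attained and $1\le\kappa\le2$.

For $\xi>0$, the critical exponents are

$$
\eta=\frac{\xi}{(\tau-1)\kappa},\qquad \beta=1+\frac{(\tau-2)\kappa}{\xi}. \tag{2.4}
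$$

#### 2.1.3 Results for the critical window

Following [4], we describe the window through the connectivity of the hubs. Fix $i\ne j$, and let $\pi_n(p)$ be the probability that the $i$-th and $j$-th heaviest vertices lie in the same component of $G_n(p)$.

**Theorem 1** (Critical window). *Let $\xi>0$. As $n\to\infty$:*

*(a) if $p_n\ll n^{-\eta}$, then $\pi_n(p_n)\to0$;*

*(b) if $p_n=\lambda n^{-\eta}$ with $\lambda\in(0,\infty)$, then $0<\liminf\pi_n(p_n)\le\limsup\pi_n(p_n)<1$;*

*(c) if $p_n\gg n^{-\eta}$, then $\pi_n(p_n)\to1$.*

#### 2.1.4 Behavior in the near-critical regimes

**Theorem 2** (Largest component and percolation probability). *Let $\xi>0$.*

*(a) If $n^{-(3-\tau)/(\tau-1)}\le p_n\le1$, then $|\mathscr C_{(1)}(p_n)|=\Theta_{\mathbb P}\big(p_nn^\alpha+np_n^\beta\big)$.*

*(b) For $p\in(0,1]$, $\theta(p)\asymp p^\beta$.*

The range in (a) extends below the window, since $\eta<(3-\tau)/(\tau-1)$. The two terms have the same order exactly inside the window.

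**Theorem 3** (Boundary of the robust regime). *Let $\xi=0$. There exist $c,C>0$ such that, for all small $p>0$,*

$$\exp(-Cp^{-\kappa/\delta})\le\theta(p)\le\exp(-cp^{-\kappa/\delta}).$$

*In particular, the graph is robust. Moreover, $\pi_n(p_n)\to0$ if $p_n\le c(\log n)^{-\delta/\kappa}$, and $\pi_n(p_n)\to1$ if $p_n\ge C(\log n)^{-\delta/\kappa}$.*

This is a spatial counterpart of the density $\exp(-\Theta(1/p))$ that Riordan [13] found in the Barabási–Albert model.

### 2.2 Spatial preferential attachment

The graph $\mathrm{PA}_n$ of [8, 9] is defined as follows. Vertices arrive at rate one during $(0,n]$, at uniform positions on the unit torus. A vertex $y$ born at time $t$ connects to each older vertex $x$ independently, with probability

$$
\psi\Big(\frac{t|x-y|^d}{F(Z_x(t-))}\Big),\qquad F(k)=\alpha k+\gamma. \tag{2.5}
$$

Here $Z_x$ is the in-degree of $x$ and $\gamma>0$. The profile $\psi:[0,\infty)\to[0,1]$ is non-increasing, with $\int_{\mathbb R^d}\psi(|z|^d)\,dz=1$. We assume $\psi\asymp f$. The degree exponent is $1+1/\alpha=\tau$.

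**Theorem 4** (Preferential attachment). *Let $\xi>0$, and define $\beta$ with $\sigma=\tau-2$. For $0\le\rho\le(3-\tau)/(\tau-1)$, the largest component of $\mathrm{PA}_n$ percolated with $p=n^{-\rho}$ satisfies*

$$\frac{\log|\mathscr C_{(1)}|}{\log n}\xrightarrow{\mathbb P}\max\{1-\beta\rho,\ \alpha-\rho\}.$$

### 2.3 Discussion

**Infinitely many phases.** For the soft Boolean model, $\kappa=2$. For the age-dependent model, the increments $\Delta_k=b_{k+1}-b_k$ satisfy $\Delta_k=1+\sigma\Delta_{k-1}$. Therefore

$$\Delta_k=\frac{1+(1-2\sigma)\sigma^k}{1-\sigma},\qquad \kappa_k-\kappa_{k-1}=1-\sigma(\delta-1)\Delta_{k-1}.$$

If $\tau\ge5/2$, then $\kappa=2$ whenever $\xi>0$. If $\tau<5/2$, the numbers $\delta_0=1$ and $\delta_k=1+1/(\sigma\Delta_{k-1})$ increase strictly to $1/(\tau-2)$, and

$$\kappa=\kappa_k\qquad\text{for }\delta_k<\delta\le\delta_{k+1}.$$

Thus $\eta$ and $\beta$, as functions of $\delta$, have infinitely many points of non-differentiability.

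**Intuition for the exponents.** Consider vertices $x,y$ of weight $v$ at their typical volume distance $v^a$. The vertex $y$ keeps about $pv$ light neighbors, and each is joined to $x$ with probability about $pv^{\delta(1-a)}$. So a two-step path appears when $p^2v^\xi\gtrsim1$.

Through its light neighbors, $y$ also captures a positive fraction of the nearby vertices of weight $p^{-2}$. These are rarer, but their edges are longer if $\sigma>0$. Iterating, $y$ captures nearby vertices of weight $p^{-b_k}$, and one of them has an open edge to $x$ when $p^{\kappa_k}v^\xi\gtrsim1$. The resulting path has $k+2$ edges. The best choice of $k$ connects vertices above the weight

$$W_*=p^{-\kappa/\xi}. \tag{2.6}$$

The window is where $W_*\asymp n^\alpha$, and $p^\beta=pW_*^{1-a}$ is the density of neighbors of such vertices.

**Open problems.** We do not identify a scaling limit inside the window, and for $\mathrm{PA}_n$ we obtain exponents only. It would also be interesting to follow the phases into the range $\sigma>\tau-2$.

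## 3 The graph without its hubs

Percolation with probability $p$ on a graph satisfying (2.1) lies between percolation with probabilities $cp$ and $Cp$ on the graph with equality in (2.1). Such factors do not affect our statements, so we assume equality. We also assume that $p$ is below a small constant. For larger $p$, the lower bounds follow by monotonicity and the upper bounds are trivial.

Put $\omega_k=p^{-b_k}$. Then

$$
\omega_0=1,\quad\omega_1=p^{-2},\quad\omega_{k+1}=\frac{\omega_k^a}{p\,\omega_{k-1}^\sigma},\quad\omega_{k+1}\ge2\omega_k,\quad\frac{\omega_k^{\sigma\delta}}{\omega_{k+1}}=p^{\kappa_k}. \tag{3.1}
$$

In this section $n$ is finite. We use the Mecke formula [11] and the following fact.

**Fact 1** (BK inequality). *Add finitely many fixed vertices to the graph. Consider finitely many events, each asking for an open path between two added vertices whose interior consists of Poisson vertices below a prescribed weight. The probability that they occur along paths sharing no edge and no interior vertex is at most the product of their probabilities.*

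*Proof.* Replace the Poisson process by $N$ independent sites, each holding a random vertex with probability $n/N$. Decide the edges by independent uniform variables. Disjoint paths are witnessed by disjoint sets of coordinates. On a product space, the probability of disjoint occurrence is at most the product of the probabilities, by the van den Berg–Kesten–Reimer inequality [1]. As $N\to\infty$, this model converges to ours in total variation. ∎

### 3.1 Links

Call two vertices *linked* if they are joined by an open path whose interior vertices are lighter than both. Let $g(x,y)$ be the probability that added vertices $x,y$ are linked, and set

$$m(u)=\sup_{v\ge u}\frac1v\int_{\mathbb T_n}g(x,y)\,dy,\qquad\text{where }w_x=v,\ w_y=u.$$

The integral is over the position of $y$, or equivalently that of $x$. It is non-decreasing in $v$, so rational $v$ suffice and $m$ is measurable. Clearly $m\le n$.

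For a cutoff $W\ge1$ and a function $N\ge0$ on $[1,W]$, write

$$I(N,t)=\int_1^WN(w)\,w^{-t}\,\frac{dw}w.$$

With $D=a2^{d\delta+1}$, our subcriticality condition is

$$I(m,a-1)\le\frac1{2D}. \tag{3.2}$$

**Proposition 5.** *There is $c_1>0$ for which the following holds. Put $W_0=c_1W_*$ if $\xi>0$, and $W_0=\exp(c_1p^{-\kappa/\delta})$ if $\xi=0$. For every $W\le W_0$, condition (3.2) holds, and*

$$m(u)\lesssim pu^\sigma+(p^\kappa u)^{1/\delta}\qquad(1\le u\le W). \tag{3.3}$$

*If $\xi>0$, then also*

$$I(m,a)\lesssim p. \tag{3.4}$$

The proof rests on two lemmas. Let $\tilde f(s)=\min\{s^{-1},s^{-\delta}\}\ge f(s)$, and define

$$H_N(s)=p\int_1^WN(w)\,w^{-a}\,\tilde f(s/w^\sigma)\,\frac{dw}w,\qquad \Phi N(u)=\int_0^\infty\min\{1,uH_N(s)\}\,ds.$$

**Lemma 6** (Recursive inequality). *If (3.2) holds, then $m(u)\lesssim pu^\sigma+\Phi m(u)$ for $u\le W$.*

**Lemma 7.** *If (3.2) holds, then so does (3.3), and so does (3.4) when $\xi>0$.*

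We deduce the proposition first and then prove the lemmas.

*Proof of Proposition 5.* The left side of (3.2) is continuous in $W$ and vanishes at $W=1$. Suppose that it equals $1/(2D)$ for some $W\le W_0$. Then (3.3) gives

$$\frac1{2D}\lesssim p\int_1^Ww^{\sigma+1-a}\,\frac{dw}w+p^{\kappa/\delta}\int_1^Ww^{\xi/\delta}\,\frac{dw}w.$$

If $\xi>0$, the right side is $O(p\log(1/p)+c_1^{\xi/\delta})$. If $\xi=0$, it is $O(p+c_1)$, where in the exceptional case we use $p\le p^{1/\delta}$. For small $c_1$ and $p$ this is a contradiction. So (3.2) holds for all $W\le W_0$, and Lemma 7 gives the rest. ∎

### 3.2 The recursive inequality and its solution

*Proof of Lemma 6.* Define

$$\Gamma(u,s)=p\tilde f(s/u^\sigma)+2DuH_m(s).$$

Two properties pass from $\tilde f$ to $\Gamma$:

$$s\mapsto s\Gamma(u,s)\text{ is non-increasing},\qquad\Gamma(u,2^{-d}s)\le2^{d\delta}\Gamma(u,s). \tag{3.5}$$

Let $g_\ell\le g$ be the probability of a link with at most $\ell$ edges. For $w_y=u\le W$, $w_x=v\ge u$ and $s=r(x,y)/v$, we show by induction that $g_\ell(x,y)\le\Gamma(u,s)$. This is clear for $\ell=1$.

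Split a longer link at its heaviest interior vertex $z$, of weight $w$. The Mecke formula and Fact 1 give

$$g_{\ell+1}(x,y)\le pf(s/u^\sigma)+\int_1^uaw^{-a}\int_{\mathbb T_n}g_\ell(x,z)g_\ell(y,z)\,dz\,\frac{dw}w. \tag{3.6}$$

At least one of $r(x,z)$ and $r(y,z)$ is at least $2^{-d}r(x,y)$. Bound the corresponding factor by the induction hypothesis and integrate the other. By (3.5), the inner integral is at most

$$u\,m(w)\,\Gamma(w,2^{-d}s)+v\,m(w)\,\Gamma(w,2^{-d}sv/u)\le2^{d\delta+1}u\,m(w)\,\Gamma(w,s).$$

Hence the double integral in (3.6) is at most

$$Du\big(H_m(s)+2D\,I(m,a-1)H_m(s)\big)\le2DuH_m(s).$$

This completes the induction. Letting $\ell\to\infty$ in (3.6) and using $g\le1$, we get

$$g(x,y)\le pf(s/u^\sigma)+\min\{1,2DuH_m(s)\}.$$

Now integrate over the position of $y$. The volume element is at most $2^dv\,ds$, and $f$ is integrable. ∎

*Proof of Lemma 7.* Put $h(t)=a-\sigma/t$. For $\nu\in[1/\delta,1)$ we have $\tilde f(s)\le s^{-1/\nu}$. Hence $H_N(s)\le pI(N,h(\nu))s^{-1/\nu}$, and

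$$\Phi N(u)\le\frac1{1-\nu}\big(up\,I(N,h(\nu))\big)^\nu. \tag{3.7}$$

In the exceptional case $h(1/\delta)=a-1$. Then (3.3) follows from Lemma 6, (3.2) and (3.7) with $\nu=1/\delta$.

In all other cases $\sigma<1/\delta$, and

$$t\,(h(t)-t)=(1-t)(t-a+1)+(a-1-\sigma)>0\qquad\text{for }t\in[1/\delta,1). \tag{3.8}$$

*Step 1: a first bound.* Let $\nu_*=\max\{1/2,1/\delta\}$ and $Z=I(m,h(\nu_*))$, which is finite. Lemma 6 and (3.7) give

$$m(u)\lesssim pu^\sigma+(upZ)^{\nu_*}.$$

Since $h(\nu_*)>\nu_*>\sigma$, integration yields $Z\lesssim p+(pZ)^{\nu_*}$. Thus $Z\lesssim p+p^{\nu_*/(1-\nu_*)}\lesssim p$, and

$$m(u)\lesssim pu^{\nu_*}. \tag{3.9}$$

This proves (3.4).

*Step 2: the effect of $\Phi$.* Say that $N$ has *type* $(k,t)$ if

$$I(N,t')\lesssim\frac{\omega_k^{a-t'}}{p\,\omega_{k+1}}$$

for each $t'$ in a neighborhood of $t$ that does not depend on $p$, $n$ or $W$. For $k=0$, the right side is $p$. So $N_0(u)=pu^\sigma$ has type $(0,t)$ for every $t>\sigma$. By (3.9), $m$ has type $(0,t)$ for every $t>\nu_*$.

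We claim that, for $t\in(1/\delta,1)$,

$$N\text{ has type }(k,h(t))\quad\Longrightarrow\quad\Phi N\text{ has type }(k+1,t). \tag{3.10}$$

Choose $\nu_1<t<\nu_2$ close to $t$. Since $a-h(\nu)=\sigma/\nu$, inequality (3.7) gives

$$\Phi N(u)\lesssim\omega_k^\sigma\min\big\{(u/\omega_{k+1})^{\nu_1},(u/\omega_{k+1})^{\nu_2}\big\}.$$

For $t'\in(\nu_1,\nu_2)$, integration and (3.1) yield

$$I(\Phi N,t')\lesssim\omega_k^\sigma\,\omega_{k+1}^{-t'}=\frac{\omega_{k+1}^{a-t'}}{p\,\omega_{k+2}},$$

which proves (3.10).

*Step 3: iteration.* Let $t_0=1/\delta$ and $t_{k+1}=h(t_k)$. By (3.8), $h(t)-t$ is bounded away from zero on $[1/\delta,\nu_*]$. So there is $K\ge0$ with

$$t_0<t_1<\dots<t_K\le\nu_*<t_{K+1}.$$

The map $\Phi$ is monotone and subadditive, and $\Phi(CN)\le C\,\Phi N$ for $C\ge1$. Applying Lemma 6 a total of $K$ times gives

$$m\lesssim\sum_{k<K}\Phi^kN_0+\Phi^Km.$$

The function $N_0$ has type $(0,t_{k+1})$, so (3.10) shows that $\Phi^kN_0$ has type $(k,t_1)$. In the same way, $\Phi^Km$ has type $(K,t_1)$. Since $a-t_1=\sigma\delta$,

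$$pI(m,t_1)\lesssim\sum_{k\le K}\frac{\omega_k^{\sigma\delta}}{\omega_{k+1}}=\sum_{k\le K}p^{\kappa_k}\lesssim p^\kappa.$$

Lemma 6 and (3.7) with $\nu=1/\delta$ now give (3.3). ∎

### 3.3 Path counting

**Lemma 8.** *Let $1\le W\le W_0$. Put $\chi=p$ if $\xi>0$, and $\chi=1$ if $\xi=0$.*

*(a) The component of an added vertex with a random weight contains a vertex of weight at least $W$ with probability $O(W^{-a}+\chi W^{1-a})$.*

*(b) The expected number of pairs of distinct vertices joined by an open path on which all weights are below $W$ is $O(n\chi+n\chi^2W^{2-a})$.*

*(c) Let $U<W$, and condition on the weights of the vertices of weight at least $U$. Suppose that there are $N$ of them, all of weight at most $W$. A given one is connected to another with conditional probability*

$$O\Big(\frac{NW^a}n\big(p+(p^\kappa W^\xi)^{1/\delta}\big)\Big).$$

*Proof.* Call a vertex of a path a *record* if it is heavier than all earlier vertices. Consecutive records are linked, along paths that are disjoint in the sense of Fact 1.

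Consider record sequences $z_0,\dots,z_k$ with $k\ge1$, where $z_k$ has weight $v$ and the other weights are below $W$. Fix the position of one end, and integrate $\prod_lg(z_l,z_{l-1})$ over the other positions and over the weights of $z_0,\dots,z_{k-1}$. Summed over $k$, the result is at most

$$v\sum_{k\ge1}aI(m,a)\big(aI(m,a-1)\big)^{k-1}\lesssim\chi v, \tag{3.11}$$

by Proposition 5 and $I(m,a)\le I(m,a-1)$.

For (a), the added vertex itself has weight at least $W$ with probability $W^{-a}$. Otherwise, stop the path at its first vertex of weight at least $W$, and integrate (3.11) against $av^{-a-1}dv$ over $v\ge W$.

For (b), take the records from both ends up to the heaviest vertex of the path, which may be an endpoint. The expectation is at most a constant times

$$n\int_1^W(\chi v+\chi^2v^2)\,v^{-a-1}\,dv.$$

For (c), stop the path at the first other vertex of weight at least $U$. The conditioning does not affect the lighter vertices, and the $N$ positions are independent and uniform. So two given vertices of weights $u\le v$ are joined through vertices lighter than $U$ with probability at most $vm(u)/n$. Now apply (3.3), using $1+\sigma\le a$ and $1+1/\delta=a+\xi/\delta$. ∎

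Every box in $\mathbb R^d$ embeds isometrically in a large torus. By monotone convergence, (a) therefore holds for $n=\infty$. Likewise, (b) shows that components of $G_\infty(p)$ with all weights below $W_0$ are almost surely finite. Hence

$$\theta(p)\lesssim W_0^{-a}+\chi W_0^{1-a}. \tag{3.12}$$

## 4 The critical window

### 4.1 Connecting two hubs

Now let $n\le\infty$. Cubes are axis-parallel. We use repeatedly that a cube of volume $V$ contains at least $2^{-d}V/V'$ disjoint cubes of any volume $V'\le V$.

For $v'\ge v\ge1$, consider added vertices $y,x$ with $w_y\ge v$ and $w_x\ge v'$. Let $Q$ be a cube of volume $v^a$ that contains $y$ and lies within volume distance $r$ of $x$. Let $P(v,v',r)$ be the infimum, over all such choices, of the probability that $y$ and $x$ are joined by an open path whose interior vertices lie in $Q$ and are lighter than $v$.

Bounds on $P$ also apply to vertices of the graph that are selected by looking only at vertices of weight at least $v$.

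**Lemma 9.** *For each $k\ge0$ there is $c>0$ such that, for $v'\ge v\ge\omega_{k+1}$,*

$$1-P(v,v',r)\le\exp\Big(-c\,\frac v{\omega_{k+1}}\min\Big\{1,\Big(\frac{v'\omega_k^\sigma}r\Big)^\delta\Big\}\Big).$$

*Proof.* We use induction on $k$. For $k=0$, take a subcube of $Q$ of volume $v$ containing $y$. The number of its vertices with weight in $[1,2)$ and open edges to both $y$ and $x$ is Poisson, with mean at least $\frac12vp^2\min\{1,(v'/r)^\delta\}$. Since $\omega_1=p^{-2}$, the claim follows.

For $k\ge1$, take a subcube of $Q$ of volume $v\omega_{k-1}^\sigma\le v^a$ containing $y$. By (3.1), it contains at least $2^{-d}v/(p\omega_{k+1})$ disjoint cubes of volume $\omega_k^a$, which we call cells.

A cell contains a vertex with weight in $[\omega_k,2\omega_k)$ with probability at least $1-e^{-1/2}$. Choose one such vertex $z$. By the induction hypothesis, $P(\omega_k,v,v\omega_{k-1}^\sigma)\ge c$. So $z$ is joined to $y$ through lighter vertices of its cell with probability at least $c$. Independently, the edge $zx$ is open with probability at least $p\min\{1,(v'\omega_k^\sigma/r)^\delta\}$.

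Different cells use different vertices and edges, so these trials are independent. One success gives the required path. ∎

Let $\xi>0$, and fix $k$ with $\kappa_k=\kappa$. Then $\kappa>\xi b_{k+1}$, so $\omega_{k+1}=o(W_*)$ as $p\to0$. Suppose that two vertices of weight at least $v\ge\omega_{k+1}$ lie in a cube of volume $V\ge v^a$. As $v\omega_k^\sigma\le V$, Lemma 9 and (3.1) show that they are disconnected with probability at most

$$\exp\big(-cp^\kappa v^{1+\delta}V^{-\delta}\big). \tag{4.1}$$

### 4.2 Connectivity of the heaviest vertices

*Proof of Theorem 1.* Write $p=\lambda n^{-\eta}$, so that $p^\kappa n^{\alpha\xi}=\lambda^\kappa$ and $W_*=\lambda^{-\kappa/\xi}n^\alpha$. For fixed $\varepsilon>0$ and large $n$, the number of vertices of weight at least $\varepsilon n^\alpha$ is Poisson with mean $\varepsilon^{-a}$.

Suppose that $\lambda\to0$. Apply Lemma 8(c) with $U=\varepsilon n^\alpha$ and $W=n^\alpha/\varepsilon$. Eventually $W\le W_0$. Since $N$ is tight, the bound tends to zero in probability. The probability that the $\max\{i,j\}$ largest weights all lie in $[U,W]$ tends to one as $\varepsilon\to0$. This proves (a).

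Now fix $\lambda$, and take $W=\varepsilon n^\alpha$ and $U=W/2$. With a positive probability that does not depend on $n$, no weight exceeds $W$ and $N=\lceil\varepsilon^{-a}\rceil$. For small $\varepsilon$, we have $W\le W_0$ and $N\ge\max\{i,j\}$. The bound in Lemma 8(c) is then $O(p+(\lambda^\kappa\varepsilon^\xi)^{1/\delta})$, which is below $1/2$. Hence $\limsup\pi_n(p)<1$.

Finally, apply (4.1) with $V=n$ and $v=\varepsilon n^\alpha$, where $\varepsilon\le1$. Since $\alpha(1+\delta)-\delta=\alpha\xi$,

$$\liminf_{n\to\infty}\pi_n(\lambda n^{-\eta})\ge\mathbb P\big(\mathrm{Poisson}(\varepsilon^{-a})\ge\max\{i,j\}\big)\,\big(1-e^{-c\lambda^\kappa\varepsilon^{1+\delta}}\big).$$

This completes (b). Letting $\lambda\to\infty$ and then $\varepsilon\to0$ gives (c), by monotonicity in $p$. ∎

## 5 Near-critical behavior

We use the dyadic cubes obtained by repeatedly subdividing $\mathbb T_n$, or the standard dyadic cubes if $n=\infty$. Let $y(Q)$ be the heaviest vertex in $Q$. Call $Q$ *attached* if $y(Q)$ exists and is connected to $y(Q')$ for every dyadic $Q'\supset Q$. When $n=\infty$, these vertices have unbounded weights almost surely, so $y(Q)$ then lies in an infinite component.

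### 5.1 The robust regime

Call $Q$ *good* if it is attached, and $y(Q)$ has weight at least $W_*$ and at least $pW_*$ open edges to vertices of $Q$.

**Lemma 10.** *Let $\xi>0$. A dyadic cube of volume at least $RW_*^a$ is good with probability at least $1-\varepsilon(R)$, where $\varepsilon(R)\to0$ as $R\to\infty$, uniformly in $p$ and $n$.*

*Proof.* Let $|Q|=RW_*^a$ with $R\ge1$. Put

$$\zeta=\frac{\alpha\xi}{1+\delta+\alpha\xi},\qquad v=(|Q|/R^\zeta)^\alpha=R^{\alpha(1-\zeta)}W_*.$$

The cube has no vertex of weight at least $v$ with probability $\exp(-R^\zeta)$. If it has one, apply (4.1) in its parent cube. The heaviest vertices of the two cubes are disconnected with probability at most

$$\exp\big(-c(v/W_*)^\xi R^{-\delta\zeta}\big)=\exp(-cR^\zeta).$$

Summing over the ancestors of $Q$, the probability that $Q$ is not attached is at most $2\sum_{l\ge0}\exp(-c(2^{dl}R)^\zeta)$. This tends to zero as $R\to\infty$.

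If $y(Q)$ has weight at least $v$, its number of open edges to vertices of $Q$ with weight in $[1,2)$ is Poisson with mean at least $pv/2$. Since $pW_*\ge1$ and $v/W_*\to\infty$, this number exceeds $pW_*$ with probability tending to one. ∎

*Proof of Theorem 2.* Recall that $p^\beta=pW_*^{1-a}$.

*Part (b).* The upper bound follows from (3.12) and $pW_*\ge1$. For the lower bound, fix $R\ge1$ with $\varepsilon(R)\le1/2$, and take a dyadic cube with $RW_*^a\le|Q|\le2^dRW_*^a$. By translation invariance, we may place the added vertex uniformly in $Q$. If $Q$ is good, the added vertex has an open edge to $y(Q)$ with probability at least $pW_*/|Q|$. Hence $\theta(p)\gtrsim pW_*^{1-a}$.

*Part (a), upper bound.* Take $W=\min\{W_0,n^\alpha\}$, so that $pW\gtrsim1$. By Lemma 8(a), the components containing a vertex of weight at least $W$ have expected total size

$$O(npW^{1-a})=O(np^\beta+pn^\alpha).$$

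By Lemma 8(b), the sum of $|\mathscr C|(|\mathscr C|-1)$ over the other components has expectation $O(np+p^2n^{2\alpha})$. This is $O(p^2n^{2\alpha})$, because $p\gtrsim n^{1-2\alpha}$. Markov's inequality gives the upper bound.

*Part (a), lower bound.* Here we only use $pn^\alpha\to\infty$. With probability $1-\exp(-\varepsilon^{-a})$, the heaviest vertex has weight at least $\varepsilon n^\alpha$. Its open degree then dominates a Poisson variable with mean $\varepsilon pn^\alpha/2$. So $pn^\alpha/|\mathscr C_{(1)}|$ is tight.

Fix a large $R$. If $n<RW_*^a$, then $np^\beta\le R^{1-\alpha}pn^\alpha$, and the previous bound suffices. Otherwise, partition the torus into dyadic cubes with a common volume in $[RW_*^a,2^dRW_*^a]$. By Lemma 10 and Markov's inequality, at least half of them are good with probability at least $1-2\varepsilon(R)$. On this event, the component of the heaviest vertex has at least $2^{-d-1}R^{-1}np^\beta$ vertices. As $R$ is arbitrary, the proof is complete. ∎

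### 5.2 The boundary of the robust regime

Let $\xi=0$, so that $a=1+1/\delta$. Now no single weight scale connects the hubs, but the contributions of many scales add up. We say that $\mathrm L(B,v_0)$ holds if

$$P(v,v',r)\ge\tfrac12\min\{1,Bv(v'/r)^\delta\}\qquad\text{for all }v'\ge v\ge v_0\text{ and all }r.$$

Put $\hat B=\max\{B,p\}$ in the exceptional case, and $\hat B=B$ otherwise. Let $q=3^{d\delta}$.

**Lemma 11** (Amplification). *There is $c_2>0$ with the following property. Suppose that $\mathrm L(B,v_0)$ holds with $p^3\le B\le1$ and $v_0\ge1$. If $\ell\ge1$ is an integer and $v'\ge v\ge3^dp^{-4}q^\ell v_0$, then*

$$1-P(v,v',r)\le\exp\big(-c_2\ell\min\{1,B^{1/\delta}\hat Bv(v'/r)^\delta\}\big).$$

*Proof.* For $0\le l\le\ell$, put $u_l=q^lv_0$ and $V_l=v(Bu_l)^{1/\delta}\le v^a$. Shrink $Q$ towards $y$ to obtain nested cubes $Q_l$ of volume $V_l$.

Successive side lengths have ratio $3$, so $Q_l\setminus Q_{l-1}$ contains a cube of volume $V_{l-1}$. For $l\ge1$,

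$$V_{l-1}/u_l^a=3^{-d}vB^{1/\delta}/u_l\ge1/p.$$

Thus $Q_l\setminus Q_{l-1}$ contains $n_l$ disjoint cubic cells of volume $u_l^a$, where

$$n_l\ge6^{-d}vB^{1/\delta}/u_l\ge2^{-d}/p. \tag{5.1}$$

With probability at least $1-e^{-1/2}$, such a cell contains a vertex with weight in $[u_l,2u_l)$. Choose one, $z$, and consider paths through vertices of the cell that are lighter than $u_l$. By $\mathrm L(B,v_0)$, such a path joins $z$ to $y$ with probability at least

$$\tfrac12\min\{1,Bu_l(v/V_l)^\delta\}=\tfrac12.$$

Such a path joins $z$ to $x$ with probability at least $\frac12\min\{p,\hat Bu_l(v'/r)^\delta\}$. If $\hat B=B$, this follows from $\mathrm L(B,v_0)$. Otherwise $\hat B=p$ and $\sigma\delta=1$, and the direct edge $zx$ suffices.

Both events are increasing. They are positively correlated by the Harris inequality, applied first to the edges and then to the Poisson process [11]. All cells, over all $l$, are disjoint and therefore give independent trials. Hence

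$$1-P(v,v',r)\le\exp\Big(-c\sum_{l=1}^\ell n_l\min\{p,\hat Bu_l(v'/r)^\delta\}\Big),$$

and (5.1) completes the proof. ∎

*Proof of Theorem 3.* The upper bound on $\theta$ follows from (3.12). If $p=c(\log n)^{-\delta/\kappa}$ with $c$ small, then $W_0\ge n$. Lemma 8(c) then gives $\pi_n(p)\to0$, as in the proof of Theorem 1(a).

For the lower bounds, Lemma 9 gives $\mathrm L(cp^{\kappa_k},C\omega_{k+1})$ for each fixed $k$. We start from $k=0$ in the exceptional case, and from a minimizer in (2.3) otherwise. By Lemma 11,

$$\mathrm L(B,v_0)\ \Longrightarrow\ \mathrm L(2B,3^dp^{-4}q^\ell v_0),\qquad\text{where }\ell=\big\lceil c_2^{-1}\max\{1,2B^{1-1/\delta}/\hat B\}\big\rceil.$$

After $O(\log(1/p))$ doublings we obtain $\mathrm L(1,v_1)$. Summing over the values of $B$ used,

$$\log v_1\lesssim\log^2(1/p)+\sum_B\frac{B^{1-1/\delta}}{\hat B}\lesssim p^{-\kappa/\delta}.$$

Indeed, the terms decay geometrically away from $B\asymp p^\kappa$, also in the exceptional case.

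Now apply Lemma 11 with $B=1$. If $\log v\ge Cp^{-\kappa/\delta}$ with $C$ large, we may take $\ell\asymp\log v$. Two vertices of weight at least $v$ in a cube of volume $\Lambda v^a$, where $\Lambda\ge1$, are then disconnected with probability at most

$$\exp(-c\Lambda^{-\delta}\log v). \tag{5.2}$$

For $p=C'(\log n)^{-\delta/\kappa}$ with $C'$ large, we can take $v=\varepsilon n^\alpha$ and $\Lambda=\varepsilon^{-a}$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\pi_n(p)\to1$.

Finally, let $n=\infty$, and let $Q$ be a dyadic cube of volume $V$ with $\log V\ge C''p^{-\kappa/\delta}$, where $C''$ is large. Put $\Lambda=(\log V)^{1/(1+\delta)}$ and $v=(V/\Lambda)^\alpha$. By (5.2), with probability at least $1-2e^{-c\Lambda}$, the vertex $y(Q)$ has weight at least $v$ and is connected to the heaviest vertex of the parent cube.

These error terms are summable over the ancestors of $Q$, with sum below $1/2$ for small $p$. So $Q$ is attached with probability at least $1/2$. A vertex added uniformly in $Q$ has an open edge to $y(Q)$ with probability at least $p/V$. Taking the smallest admissible $V$, we obtain

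$$\theta(p)\ge\frac p{2V}\ge\exp(-O(p^{-\kappa/\delta})).\qquad∎$$

## 6 Sandwiching the preferential attachment graph

Let $\mathrm A_n(\mu,J)$ be defined like $\mathrm{PA}_n$, with two changes. Vertices arrive at rate $\mu$. For $x$ born at time $s$, the quantity $F(Z_x(t-))$ in (2.5) is replaced by $J(t/s)^\alpha$. Given the vertices, this graph has independent edges.

**Proposition 12.** *For each $\varepsilon\in(0,1/3)$, there is a coupling such that, with probability tending to one,*

$$\mathrm A_n(\varepsilon/2,n^{-7\varepsilon})\subset\mathrm{PA}_n\subset\mathrm A_n(1,n^\varepsilon).$$

*Proof of Theorem 4.* Dilate the torus to volume $\mu n$, and give a vertex born at time $s$ the weight $(n/s)^\alpha$. This produces the vertex process of Section 2.1. For $x$ born at $s$ and $y$ born at $t>s$,

$$\frac{t|x-y|^d}{(t/s)^\alpha}\asymp\frac{r(x,y)}{w_xw_y^{\tau-2}},$$

where the distance on the left is measured before dilation. Moreover, $f(\cdot/J)$ lies between $\min\{1,J^\delta\}f$ and $\max\{1,J^\delta\}f$.

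After percolation, the lower graph in Proposition 12 therefore dominates $G_{\varepsilon n/2}(cn^{-7\varepsilon\delta}p)$. The upper graph is dominated by $G_n(Cn^{\varepsilon\delta}p)$. If the last parameter exceeds one, we bound the largest component by the number of vertices instead.

Now apply Theorem 2(a), recalling that its lower bound only needs $pn^\alpha\to\infty$. For small $\varepsilon$, with probability tending to one, $|\mathscr C_{(1)}|$ is within a factor $n^{O(\varepsilon)}$ of $pn^\alpha+np^\beta$. Let $\varepsilon\to0$. ∎

*Proof of Proposition 12.* Give each pair of vertices an independent uniform variable. In each graph, a pair is an edge when its variable is below the connection probability.

*Upper inclusion.* Add a vertex $x$ born at time $s$. Its in-degree jumps at rate at most $F(Z_x)/t$, so it is dominated by the birth process $\bar Z$ with rate $F(\bar Z)/t$. The process $(s/t)^\alpha F(\bar Z(t))$ is a martingale. Each of its moments is bounded uniformly in $s$ and $t$, because $\bar Z(t)$ is negative binomial with shape $\gamma/\alpha$ and success probability $(s/t)^\alpha$.

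By Doob's inequality, its supremum exceeds $n^\varepsilon$ with probability $O(n^{-2})$. By the Mecke formula, with probability tending to one, $F(Z_x(t))\le n^\varepsilon(t/s)^\alpha$ for all vertices and all times. This gives the upper inclusion.

*Lower inclusion.* Color the vertices independently, red with probability $1-\varepsilon$ and black otherwise. For a black vertex $x$ born at time $s$, let $Z'_x$ be the in-degree that it would have if all other black vertices were removed. By monotonicity, $Z'_x\le Z_x$. Call $x$ *regular* if

$$F(Z'_x(t))\ge n^{-7\varepsilon}(t/s)^\alpha\qquad\text{for all }t\in[s,n]. \tag{6.1}$$

We claim that, for each fixed $x$ with $s\ge n^{-\varepsilon}$,

$$\mathbb P\big(\mathbb P(x\text{ is regular}\mid\text{red vertices})<\tfrac12\big)=O(n^{-2}). \tag{6.2}$$

Assume this for now. Given the red vertices, the regular black vertices form a Poisson process. By (6.2), its intensity is at least $\varepsilon/2$ outside a space-time set of expected volume $O(n^{-1}+n^{-\varepsilon})$. It can thus be coupled to contain a Poisson process of intensity $\varepsilon/2$, with probability tending to one. The uniform variables of black pairs have not been used, so (6.1) gives the lower inclusion.

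It remains to prove (6.2). Put $T=n^{3\varepsilon}s$. For $t\le T$ and large $n$, (6.1) follows from $F\ge\gamma$. So assume $T<n$. Let $k=\lceil3/\varepsilon\rceil$ and $\alpha'=(1-3\varepsilon)\alpha$. Choose a constant $z_0$ such that

$$(1-2\varepsilon)F(z)\big(1-(1+\alpha/F(z))^{-k}\big)\ge k\alpha'\qquad\text{for all }z\ge z_0. \tag{6.3}$$

First, consider the red vertices $y$ born at times $t\in[n^{2\varepsilon}s,T]$ with $t|x-y|^d\le R$. Their number is Poisson with mean at least $cR\varepsilon\log n$. For a large constant $R$, there are at least $\log n$ of them with probability $1-O(n^{-2})$. Each connects to $x$ whenever its uniform variable is below $\psi(R/\gamma)>0$. Given such a red configuration, $Z'_x(T)\ge z_0$ with probability at least $3/4$ for large $n$.

Second, we average over the red vertices born after time $T$. There is $c_\varepsilon>0$ such that $Z'_x$ jumps at rate at least $(1-2\varepsilon)F(Z'_x)/t$ whenever $F(Z'_x)\le c_\varepsilon t$. On the event $\{Z'_x(T)\ge z_0\}$, consider

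$$Y_t=\Big(\frac{(t/T)^{\alpha'}}{F(Z'_x(t))}\Big)^k,\qquad T\le t\le n.$$

By (6.3), its drift is non-positive while $F(Z'_x)\le c_\varepsilon t$. At all other times $Y_t\le c_\varepsilon^{-k}$, because $T\ge1$, so the drift is at most $C/t$. Thus $Y_t+C\log(n/t)$ is a non-negative supermartingale, and

$$\mathbb P\Big(Z'_x(T)\ge z_0,\ \sup_tY_t\ge n^{k\varepsilon}\Big)=O(n^{-3}\log n).$$

By Markov's inequality, the conditional probability of this event given the red vertices exceeds $1/4$ only with probability $O(n^{-2})$. If $\sup_tY_t<n^{k\varepsilon}$, then for $T\le t\le n$,

$$F(Z'_x(t))\ge n^{-\varepsilon}(t/T)^{\alpha'}\ge n^{-7\varepsilon}(t/s)^\alpha.$$

The two estimates together prove (6.2). ∎

## References

[1] R. Arratia, S. Garibaldi and A. W. Hales. The van den Berg–Kesten–Reimer operator and inequality for infinite spaces. *Bernoulli* 24 (2018).

[2] S. Bhamidi, S. Dhara and R. van der Hofstad. Multiscale genesis of a tiny giant for percolation on scale-free random graphs. arXiv:2107.04103.

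[3] R. Cohen, D. ben-Avraham and S. Havlin. Percolation critical exponents in scale-free networks. *Phys. Rev. E* 66 (2002).

[4] S. Dhara, R. van der Hofstad and J. S. H. van Leeuwaarden. Critical percolation on scale-free random graphs: New universality class for the configuration model. *Comm. Math. Phys.* 382 (2021).

[5] P. Gracar, A. Grauer, L. Lüchtrath and P. Mörters. The age-dependent random connection model. *Queueing Syst.* 93 (2019).

[6] P. Gracar, A. Grauer and P. Mörters. Chemical distance in geometric random graphs with long edges and scale-free degree distribution. *Comm. Math. Phys.* 395 (2022).

[7] P. Gracar, L. Lüchtrath and P. Mörters. Percolation phase transition in weight-dependent random connection models. *Adv. in Appl. Probab.* 53 (2021).

[8] E. Jacob and P. Mörters. Spatial preferential attachment networks: Power laws and clustering coefficients. *Ann. Appl. Probab.* 25 (2015).

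[9] E. Jacob and P. Mörters. Robustness of scale-free spatial networks. *Ann. Probab.* 45 (2017).

[10] J. Jorritsma, J. Komjáthy and D. Mitsche. Cluster-size decay in supercritical kernel-based spatial random graphs. *Ann. Probab.* 53 (2025).

[11] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.

[12] P. Mörters and L. Schätze. Critical percolation on preferential attachment graphs with infinite variance. arXiv:2606.27844.

[13] O. Riordan. The small giant component in scale-free random graphs. *Combin. Probab. Comput.* 14 (2005).
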